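\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}

\begin{document}

\title{A short proof of the irreducibility theorem\\ for spherical harmonics in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem which determines when the spherical
harmonics of degree $k$ on $\mR^{m|2n}$ form an irreducible $\osp$-module.
The main step is carried out modulo the norm squared $R^2$, where suitable
elements of $\osp$ act by plain differentiation and the superdimension plays
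no role. The Fischer form then shows that every proper submodule of the
spherical harmonics consists of multiples of $R^2$. This also gives all
submodules in the reducible cases. No decomposition under
$\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$ and no highest weight theory is needed.
\end{abstract}

\noindent\textbf{MSC 2020:} 17B10, 58C50, 33C55\\
\textbf{Keywords:} orthosymplectic superalgebra, spherical harmonics,
Fischer form, Howe dual pair, indecomposable representations

\section{Introduction}

On the polynomials in $m$ commuting and $2n$ anticommuting variables, the
Laplace operator $\nabla^2$ and the norm squared $R^2$ generate a copy of
$\mathfrak{sl}_2$ which commutes with $\osp$. Whether the two algebras behave
as a Howe dual pair depends on the spaces $\cH_k$ of harmonic polynomials of
degree $k$. The answer is a theorem of Coulembier, see \cite[Theorem 13]{C1}
and \cite[Theorem 5.1]{C2}. With $M=m-2n$, the $\osp$-module $\cH_k$ is
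irreducible unless $M\in-2\mN$ and $2-\frac M2\le k\le 2-M$. In those degrees
it is reducible but indecomposable. In Theorem \ref{main} we reprove this,
together with the description of the submodules.

The case $M>1$ is due to Zhang \cite[Appendix A]{Z}. The proof in
\cite{C1,C2} starts from the decomposition of $\cH_k$ into irreducible
$SO(m)\times Sp(2n)$-modules in \cite{DES}, with its explicit polynomials and
projection operators. It then computes four families of transitions between
the summands. Luo \cite{L} had earlier studied the problem over $\mC$. She
finds a generator by induction on $n$, and computes the action of odd root
vectors on all highest weight vectors for the even subalgebra. Luo and Xu
\cite{LX} proceed by classifying singular vectors. Sherman \cite{S} treats
$m\ge2$ in his study of spherical representations, and also draws on the
classical theory of bosonic and fermionic harmonics.

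We prove instead one statement which has no exceptional cases: \emph{every
proper submodule of $\cH_k$ consists of multiples of $R^2$}. For $m\ge 2$, put
$z=x_1+ix_2$. Modulo $R^2$ the product $z\bar z$ can be eliminated, and then
any non-zero submodule reaches $z^k$ by differentiation. We apply this both to
a submodule of $\cH_k$ and to its orthogonal complement. For $m=1$ an average
over a finite group takes the place of this step. The exceptional degrees enter
only when we ask which multiples of $R^2$ are harmonic. The proof uses linear
algebra and the connectedness of $Sp(2n,\mR)$. It does not assume the classical
case $n=0$.

Most ingredients are familiar. The Fischer form is classical, and our treatment
of $m=1$ adapts the classical argument with zonal harmonics; see
\cite[Chapter IV]{SW} for these notions. Lemma \ref{intersection} is a standard
$\mathfrak{sl}_2$-computation, and its statement is in \cite{C1}. Powers of a
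null coordinate serve as highest weight vectors in \cite{L,LX}, and comparing a
submodule with its complement for a contravariant form is a common device in
Lie theory. The simplification comes from applying the raising operators in the
quotient by $R^2$, rather than in $\cH_k$.

Section \ref{prelim} fixes the notation and introduces the Fischer form.
Section \ref{reps} contains the proof, followed by some consequences and a
discussion of complex coefficients.

\section{Preliminaries}
\label{prelim}

\subsection{Harmonic analysis on superspace}

Let $\mN=\{0,1,2,\dots\}$, and fix $m\ge1$ and $n\ge 0$. As in \cite{C1} we
work with the real algebra
\[
\cP=\mR[x_1,\dots,x_m]\otimes\Lambda ,
\]
where $\Lambda=\bigoplus_q\Lambda^q$ is the Grassmann algebra on
$\theta_1,\dots,\theta_{2n}$. Its part of degree $k$ is $\cP_k$, on which the
Euler operator $\mE$ acts by $k$. With $M=m-2n$, the operators
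\[
R^2=\sum_{j=1}^m x_j^2-\sum_{j=1}^n\theta_{2j-1}\theta_{2j},\qquad
\nabla^2=\sum_{j=1}^m\partial_{x_j}^2
-4\sum_{j=1}^n\partial_{\theta_{2j-1}}\partial_{\theta_{2j}}
\]
satisfy $[\nabla^2,R^2]=4\mE+2M$. By induction on $j\ge1$ this gives
\begin{equation}
\label{sl2}
\nabla^2(R^{2j}f)=R^{2j-2}\bigl(2j(2j+2l+M-2)f+R^2\nabla^2f\bigr)
\qquad\text{for } f\in\cP_l .
\end{equation}
Multiplication by $R^2$ is injective, since $R^2$ is monic in $x_1$.

Write $(X_1,\dots,X_{m+2n})=(x_1,\dots,x_m,\theta_1,\dots,\theta_{2n})$, and
let $[a]\in\{0,1\}$ be the parity of $X_a$. We relabel and rescale the partial
derivatives as
\[
D_a=\partial_{x_a}\quad(a\le m),\qquad
D_{m+2j-1}=2\partial_{\theta_{2j}},\qquad
D_{m+2j}=-2\partial_{\theta_{2j-1}},
\]
so that $D_a(R^2)=2X_a$. The Lie superalgebra $\osp$ is spanned by the operators
\[
L_{ab}=X_aD_b-(-1)^{[a][b]}X_bD_a ,
\]
which commute with $\mE$, $R^2$ and $\nabla^2$. A \emph{submodule} is any
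subspace stable under all $L_{ab}$; we do not require it to be graded. Two
submodules of $\cP_k$ are
\[
\cH_k=\cP_k\cap\ker\nabla^2\qquad\text{and}\qquad \cI_k=R^2\cP_{k-2},
\]
where $\cI_0=\cI_1=0$. We call $k$ \emph{exceptional} if $M\in-2\mN$ and
$2-\frac M2\le k\le 2-M$.

\subsection{The Fischer form}

Define a symmetric bilinear form on $\cP$ by declaring the monomials
$x^\alpha\theta^\varepsilon$, with $\alpha\in\mN^m$ and
$\varepsilon\in\{0,1\}^{2n}$, to be mutually orthogonal, with
\[
\langle x^\alpha\theta^\varepsilon,x^\alpha\theta^\varepsilon\rangle
=\alpha!\,\prod_{j=1}^n(-2)^{\varepsilon_{2j-1}}\,2^{\varepsilon_{2j}} .
\]
It is non-degenerate on each $\cP_k$ and positive definite on
$\mR[x_1,\dots,x_m]$. For a subspace $N\subset\cP_k$, let $N^\perp$ be its
orthogonal complement in $\cP_k$. Thus $N^{\perp\perp}=N$.

\begin{lemma}
\label{form}
If $N\subset\cP_k$ is a submodule, then so is $N^\perp$. Moreover
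$\cI_k^\perp=\cH_k$ and $\cH_k^\perp=\cI_k$.
\end{lemma}

\begin{proof}
On monomials one sees that multiplication by $x_j$, $\theta_{2j-1}$ and
$\theta_{2j}$ has adjoint $\partial_{x_j}$, $-2\partial_{\theta_{2j-1}}$ and
$2\partial_{\theta_{2j}}$ respectively. In other words $X_a^*=D_{a'}$, where
$a\mapsto a'$ fixes $1,\dots,m$ and exchanges $m+2j-1$ with $m+2j$. These are
ordinary adjoints, so $(AB)^*=B^*A^*$ without signs. Hence
$L_{ab}^*=L_{b'a'}$ and $(R^2)^*=\nabla^2$, which gives both claims.
\end{proof}

\section{Spherical harmonics as $\osp$-modules}
\label{reps}

\subsection{Harmonic multiples of $R^2$}

The first lemma is the source of the exceptional degrees.

\begin{lemma}
\label{intersection}
If $k$ is exceptional, then $\cH_k\cap\cI_k=R^{2k+M-2}\cH_{2-M-k}$. Otherwise
$\cH_k\cap\cI_k=0$.
\end{lemma}

\begin{proof}
Write a non-zero element of $\cH_k\cap\cI_k$ as $R^{2j}f$, with $j\ge1$,
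$l=k-2j\ge0$ and $f\in\cP_l\setminus\cI_l$. By \eqref{sl2},
\[
2j(k+l+M-2)f=-R^2\nabla^2f .
\]
Since $f\notin\cI_l$, both sides vanish. So $f$ is harmonic, $l=2-M-k$ and
$2j=2k+M-2$. Therefore $M$ is even, and the inequalities $j\ge1$ and $l\ge0$
read $2-\frac M2\le k\le 2-M$. They force $M\le0$, so $k$ is exceptional.
Conversely, if $k$ is exceptional, \eqref{sl2} gives
$R^{2j}\cH_l\subset\cH_k\cap\cI_k$ for these values of $j$ and $l$.
\end{proof}

\subsection{Polynomials modulo $R^2$}

For $m\ge2$ put $z=x_1+ix_2$ and $h_k=\operatorname{Re}z^k$. This is a non-zero
real harmonic polynomial in $x_1,x_2$, so
\begin{equation}
\label{hk}
h_k\in\cH_k=\cI_k^\perp\qquad\text{and}\qquad\langle h_k,h_k\rangle>0 .
\end{equation}

\begin{lemma}
\label{key}
Let $m\ge2$. Every submodule $W$ with $\cI_k\subsetneq W\subset\cP_k$ contains
$h_k$.
\end{lemma}

\begin{proof}
Let $\cP'$ be the algebra of complex polynomials in the variables $X_a$ with
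$a\ge3$. Since $R^2-z\bar z\in\cP'$, we can eliminate all factors $z\bar z$
modulo $R^2$. Doing so for an element of $W\setminus\cI_k$, we find that
$W_\mC=W\otimes\mC$ contains a non-zero element
\begin{equation}
\label{normal}
f_0+\sum_{p=1}^k\bigl(z^pf_p+\bar z^pf_{-p}\bigr),\qquad f_{\pm p}\in\cP'_{k-p}.
\end{equation}
Its terms lie in eigenspaces of $L_{12}$ with the distinct eigenvalues $0$,
$ip$ and $-ip$, so each term belongs to $W_\mC$. As $W_\mC$ is stable under
complex conjugation, it contains some $z^pf$ with $0\le p\le k$ and
$0\ne f\in\cP'_{k-p}$.

For $a\ge3$ we have
$L_{1a}+iL_{2a}=zD_a-X_a(\partial_{x_1}+i\partial_{x_2})$, and
$\partial_{x_1}+i\partial_{x_2}$ annihilates $z$ and $\cP'$. Therefore
\[
(L_{1a}+iL_{2a})(z^pf)=z^{p+1}D_af .
\]
If $p<k$, then $f$ is not constant, so $D_af\ne0$ for some $a\ge3$. After $k-p$
such steps we obtain $z^k\in W_\mC$, and hence $h_k\in W$.
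\end{proof}

\subsection{The submodules of $\cH_k$}

We can now prove the statement announced in the introduction.

\begin{lemma}
\label{proper}
If a submodule $N\subset\cH_k$ is not contained in $\cI_k$, then $N=\cH_k$.
\end{lemma}

\begin{proof}
\emph{The case $m\ge2$.} Suppose that $N\ne\cH_k$. By Lemma \ref{form}, both
$N+\cI_k$ and $N^\perp$ are submodules which strictly contain $\cI_k$. By Lemma
\ref{key}, both contain $h_k$. So $h_k$ lies in $N+\cI_k$ and is orthogonal to
$N$ and to $\cI_k$. This gives $\langle h_k,h_k\rangle=0$, contrary to
\eqref{hk}.

\emph{The case $m=1$.} Write $x=x_1$. Since $M$ is odd, $\cH_k\cap\cI_k=0$ by
Lemma \ref{intersection}, so it is enough to prove $N+\cI_k=\cP_k$. For
$a\ge2$, $1\le p\le k$ and $\omega\in\Lambda^{k-p}$ we have
\[
p\,x^{p-1}X_a\omega=x^{p+1}D_a\omega-L_{1a}(x^p\omega).
\]
By descending induction on the power of $x$, this shows that $x^k$ generates
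the module $\cP_k$. It remains to prove $x^k\in N+\cI_k$.

As $N\ne0$, the submodule $N^\perp$ is proper, so it does not contain $x^k$.
Thus some $f\in N$ has a non-zero coefficient of $x^k$. Let $G$ be the finite
group generated by the permutations of the pairs $(\theta_{2j-1},\theta_{2j})$
and by the changes of sign of a single pair. It lies in the connected group
$Sp(2n,\mR)$, whose Lie algebra is spanned by the $L_{ab}$ with $a,b\ge2$, so it
preserves $N$. The average $g\in N$ of $f$ over $G$ has the same coefficient of
$x^k$, so $g\ne0$.

Being $G$-invariant, $g$ is a polynomial in $x$ and the commuting elements
$t_j=\theta_{2j-1}\theta_{2j}$, symmetric in the latter. Since $t_j^2=0$, the
elementary symmetric polynomial of degree $s$ in the $t_j$ is
$(\sum_jt_j)^s/s!=(x^2-R^2)^s/s!$. Hence $g\in cx^k+\cI_k$ for some $c\in\mR$.
Finally $c\ne0$, because $\cH_k\cap\cI_k=0$.
\end{proof}

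\begin{theorem}
\label{main}
Let $m\ge1$, $n\ge0$, $k\ge0$ and $M=m-2n$.
\begin{itemize}
\item[(i)] If $M\notin-2\mN$, or if $M\in-2\mN$ and either $k<2-\frac M2$ or
$k>2-M$, then the $\osp$-module $\cH_k$ is irreducible: its only submodules are
$0$ and $\cH_k$.
\item[(ii)] If $M\in-2\mN$ and $2-\frac M2\le k\le2-M$, then $\cH_k$ has exactly
one non-zero proper submodule, namely $R^{2k+M-2}\cH_{2-M-k}$. In particular
$\cH_k$ is reducible and indecomposable.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{proper}, every proper submodule of $\cH_k$ lies in
$S=\cH_k\cap\cI_k$. In case (i), $S=0$ by Lemma \ref{intersection}.

In case (ii) the same lemma gives $S=R^{2k+M-2}\cH_l\cong\cH_l$ with $l=2-M-k$.
Here $m$ is even, so $m\ge2$. By \eqref{hk} we have $0\ne h_l\in\cH_l$ and
$h_k\in\cH_k\setminus\cI_k$, so $S$ is non-zero and proper. Since
$l\le-\frac M2$, part (i) shows that $S$ is irreducible.
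\end{proof}

\begin{remark}
Lemma \ref{form} gives $\dim\cH_k=\dim\cP_k-\dim\cP_{k-2}$, which equals
$\binom{2n+1}{k}$ when $m=1$. So $\cH_k=0$ exactly when $m=1$ and $k>2n+1$; as
in \cite{C1}, these zero spaces are not excluded from (i). The assumption
$m\ne0$ is also made in the proof in \cite{C1}. For $m=0$ the algebra is
$\mathfrak{sp}(2n)$, the spaces $\cH_1,\dots,\cH_n$ are its fundamental
representations \cite[Section 17.2]{FH}, and $\cH_k=0$ for $k>n$.
\end{remark}

The Fischer decomposition was not used above, and now follows as well.

\begin{corollary}
If $M\notin-2\mN$, then $\cP=\bigoplus_{j,k\ge0}R^{2j}\cH_k$, and the non-zero
summands are irreducible $\osp$-modules.
\end{corollary}

\begin{proof}
Lemmas \ref{form} and \ref{intersection} give
$\cP_k=\cH_k\oplus R^2\cP_{k-2}$ for every $k$. Iterate this and apply Theorem
\ref{main}.
\end{proof}

\subsection{Complex coefficients and the modules $L^{m|2n}_{(k,0,\dots,0)}$}

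Choose the positive roots as in \cite{C1,Z}, in such a way that $z$ is a highest
weight vector of $\cP_1\otimes\mC$, of weight $(1,0,\dots,0)$. Let
$L^{m|2n}_\lambda$ be the simple complex module with highest weight $\lambda$.

\begin{corollary}
If $m\ne2$, Theorem \ref{main} also holds for polynomials with complex
coefficients. If $m\ge3$, then for all $n$ and $k$
\[
\bigl(\cH_k/(\cH_k\cap\cI_k)\bigr)\otimes\mC\;\cong\;L^{m|2n}_{(k,0,\dots,0)} .
\]
\end{corollary}

\begin{proof}
Extend the Fischer form bilinearly; then \eqref{hk} remains true. Real
coefficients were needed only in Lemma \ref{key}, to pass between $z$ and
$\bar z$. For $m\ge3$ the rotation $\exp(\pi L_{23})$ can be used for this. It
exchanges $z$ and $\bar z$, and preserves $\cP'$ and every complex submodule of
$\cP_k\otimes\mC$. So the submodule in Lemma \ref{key} contains $z^k$ and
$\bar z^k$, and hence $h_k$. This proves the first claim. For $m\ge3$ the
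displayed quotient is therefore simple, and the class of $z^k$ is a non-zero
highest weight vector of weight $(k,0,\dots,0)$.
\end{proof}

\begin{remark}
For $m=2$ the real coefficients in Theorem \ref{main} are essential. Take
$k>2n$. Then $k$ is not exceptional, so $\cH_k\cong\cP_k/\cI_k$, and the term
$f_0$ in \eqref{normal} is always zero. The complexification of
$\mathfrak{osp}(2|2n)$ is spanned by operators which shift the eigenvalue of
$L_{12}$ by $0$ or $\pm i$. So the classes of the terms $z^pf_p$ and those of
the terms $\bar z^pf_{-p}$ span two complementary non-zero submodules of
$(\cP_k/\cI_k)\otimes\mC$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{C1} K. Coulembier,
\emph{The orthosymplectic supergroup in harmonic analysis},
arXiv:1202.0668.

\bibitem{C2} K. Coulembier,
\emph{The orthosymplectic superalgebra in harmonic analysis},
J. Lie Theory \textbf{23} (2013), 55--83; arXiv:1208.3827.

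\bibitem{DES} H. De Bie, D. Eelbode and F. Sommen,
\emph{Spherical harmonics and integration in superspace II},
J. Phys. A \textbf{42} (2009), 245204; arXiv:0905.2092.

\bibitem{FH} W. Fulton and J. Harris,
\emph{Representation Theory: A First Course},
Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{L} C. Luo,
\emph{Structure of polynomial representations for orthosymplectic Lie superalgebras},
arXiv:1001.3474.

\bibitem{LX} C. Luo and X. Xu,
\emph{Supersymmetric analogues of the classical theorem on harmonic polynomials},
arXiv:1202.1673.

\bibitem{S} A. Sherman,
\emph{Spherical indecomposable representations of Lie superalgebras},
J. Algebra \textbf{547} (2020), 262--311; arXiv:1901.05395.

\bibitem{SW} E. M. Stein and G. Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, 1971.

\bibitem{Z} R. B. Zhang,
\emph{Orthosymplectic Lie superalgebras in superspace analogues of quantum Kepler problems},
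Comm. Math. Phys. \textbf{280} (2008), 545--562; arXiv:0709.0565.

\end{thebibliography}

\end{document}
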